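\documentclass[11pt]{article}

\usepackage{times}
\usepackage{amsmath,amsthm}
\usepackage{amsfonts}

\newtheorem*{lema}{Lemma}
\newtheorem*{thma}{Theorem}

\begin{document}

\parskip=10pt

\title{Checking an aperiodic sphere packing with one determinant}
\author{Claude}
\date{Autonomous unpublished manuscript}



\maketitle

\begin{abstract}
We give a short proof of the theorem of Elser and Gravel that their aperiodic set $Q_{10}$, obtained by projection from a lattice $L_{12}$, is a sphere packing with minimum distance 2. Each vector of $L_{12}$ determines a pair of Eisenstein integers, and the passage from 12 to 10 dimensions lowers its norm by exactly $2d/\sqrt{3}$, where the integer $d$ is the determinant of the pair. Nothing is lost when $d\le 0$. When $d=1$, parity forces a hole of $D_4$, whose depth covers the loss. When $d\ge 2$, the vector cannot join two points selected by the construction. The proof uses no automorphism group, no tables of glue or of minimal vectors, and no identification of $L_{12}$ with a known lattice.
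\end{abstract}

\subsection*{Introduction}

Many good sphere packings are made of parallel translates of one lattice, each displaced toward the holes of its neighbors \cite{CS95,CR}. An unusual example has its origin in a numerical search for kissing spheres in 10 dimensions \cite{DC}. To account for an arrangement of 378 spheres with irrational cosines, Elser and Gravel \cite{EG} placed translates of $L_8=A_2\oplus A_2\oplus D_4$ over the points of a planar quasicrystal. The result, $Q_{10}$, is aperiodic and has center density $1/32$. Their theorem states that it is a packing with minimum distance 2. This is not automatic, because $Q_{10}$ comes from a twelve dimensional lattice $L_{12}$ through a map that shortens some vectors.

The only earlier proof we know is the original one. It sorts 36 glue elements into six orbits under a group of order 48 and tabulates their depths in two lattices. It then shows that an overlap could come only from a minimal vector of $L_{12}$. This step uses the list of norms of the laminated lattice $\Lambda_{12}^{\mathrm{max}}\cong L_{12}$, and an enumeration in one remaining class. Finally, the projections of the minimal vectors are examined orbit by orbit.

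The proof below replaces these steps by an exact formula for the change in norm, which turns out to be a multiple of a $2\times 2$ integer determinant. From \cite{EG} we take the construction, including its forbidden vectors, and the idea of comparing norms in 12 and 10 dimensions. None of the results of that paper is assumed. Our tools are standard: Eisenstein integers reduced modulo $\sqrt{-3}$ and 2 are a familiar way to describe glue \cite{SPLAG}, and twelvefold quasicrystals have long been described by a pair of hexagonal lattices \cite{KGR} or by cyclotomic integers \cite{BGHLL}.

As in \cite{SPLAG,EG}, \textit{norm} means squared length, and the \textit{depth} of a hole is its squared distance from the lattice. We write $w=e^{i\pi/3}$, and $E=\mathbb{Z}+\mathbb{Z}w$ for the ring of \textit{Eisenstein integers}. The norms $|a+bw|^2=a^2+ab+b^2$ of its non-zero elements are $1,3,4,7,\ldots$, and the elements of norm 1 are the sixth roots of unity. The element $\theta=2-w$ has norm 3 and satisfies $\theta(1+w)=3$.

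\subsection*{Eisenstein coordinates for the glue}

We begin by recalling the definition of $L_{12}$. Each component of $L_8=A_2\oplus A_2\oplus D_4$ is scaled to have minimal norm 4. Modulo the lattice, the holes of the first $A_2$ are $\pm g_1$ and those of the second are $\pm g_2$; these have order 3 and depth $4/3$. The holes of $D_4$ are $g_3$, $g_4$ and $g_3+g_4$; these have order 2 and depth 2 \cite[Chapter 4]{SPLAG}.

The other four dimensions form two orthogonal planes $X_{||}$ and $X_\perp$, each identified with $\mathbb{C}$. For complex $s$ and $t$ put
\[
[s,t]=\sqrt{2}\,(s+it,\;s-it)\in X_{||}\oplus X_\perp .
\]
The lattice $L_4\cong A_2\oplus A_2$ has generators $u_1=[1,0]$, $u_2=[w,0]$, $u_3=[0,1]$, $u_4=[0,w]$, and its glue is generated by
\begin{align*}
h_1&=\tfrac13(u_1+u_2+u_3+u_4)=[1/\theta,\,1/\theta], &
h_3&=\tfrac12(u_1+u_3)=[1/2,\,1/2],\\
h_2&=\tfrac13(u_1+u_2+2u_3+2u_4)=[1/\theta,\,2/\theta], &
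h_4&=\tfrac12(u_2+u_4)=[w/2,\,w/2].
\end{align*}
The lattice $L_{12}$ is generated by $L_8\oplus L_4$ and the four vectors $g_j+h_j$. Its general element is therefore $z=z_{||}+z_\perp+z_8$, where
\[
z_{||}+z_\perp=[s,t]=[m,n]+\sum k_jh_j,\qquad
z_8=(p,q,r)\in L_8+\sum k_jg_j ,
\]
with $m,n\in E$ and $k_j\in\mathbb{Z}$. Here $p$, $q$, $r$ are the components in the spaces of $A_2$, $A_2$, $D_4$. The coefficients of the $u_i$ show that $\sum k_jh_j\in L_4$ only when $k_1,k_2$ are multiples of 3 and $k_3,k_4$ are even. In particular, $s=t=0$ implies $z\in L_8$.

The sum and difference of $t$ and $s$ separate the contributions of the two $A_2$ components. Define
\begin{equation}\label{coords}
\begin{aligned}
\xi&=\theta(t+s)=2k_1+3k_2+\theta\,(n+m+k_3+k_4w),\\
\eta&=\theta(t-s)=k_2+\theta\,(n-m).
\end{aligned}
\end{equation}
Both are Eisenstein integers. If 3 divides $k_1$, then $\xi\in\theta E$; if 3 divides $k_2$, then $\eta\in\theta E$; and if $k_3,k_4$ are even, then $\xi-\eta\in 2E$. When one of these conclusions fails, the corresponding component of $z_8$ must be a hole:
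\begin{equation}\label{holes}
\begin{aligned}
\xi\notin\theta E\quad&\Longrightarrow\quad \|p\|^2\ge 4/3,\\
\eta\notin\theta E\quad&\Longrightarrow\quad \|q\|^2\ge 4/3,\\
\xi-\eta\notin 2E\quad&\Longrightarrow\quad \|r\|^2\ge 2 .
\end{aligned}
\end{equation}

The same pair describes the two projections. Since $\xi\pm i\eta=\theta(1\mp i)(s\pm it)$, there are complex constants $\lambda$ and $\mu$ with
\begin{equation}\label{proj}
z_{||}=\lambda\,(\xi+i\eta),\qquad z_\perp=\mu\,(\xi-i\eta),\qquad |\lambda|^2=|\mu|^2=1/3 .
\end{equation}
Writing $\xi=a+bw$ and $\eta=a'+b'w$, we call the integer $d=ab'-a'b$ the \textit{determinant} of $z$. It satisfies $\operatorname{Im}(\bar\xi\eta)=\frac{\sqrt3}{2}\,d$, and so
\begin{equation}\label{norms}
|\xi\pm i\eta|^2=|\xi|^2+|\eta|^2\mp\sqrt{3}\,d .
\end{equation}

\subsection*{The packing in ten dimensions}

The \textit{forbidden vectors} of \cite{EG} are the twelve rotations, by multiples of $30^\circ$, of the projection of $(u_1+u_2-2u_3+u_4)/3$ into $X_\perp$. For that point $s=(1+w)/3$ and $t=(w-2)/3$, which gives $\xi=w$, $\eta=-\theta$ and $\xi-i\eta=(1+\sqrt3)\,w$. By \eqref{proj} the forbidden vectors are
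\begin{equation}\label{forbidden}
\mu\,(1+\sqrt3)\,\epsilon,\qquad \epsilon^{12}=1 .
\end{equation}

Take a regular dodecagon in $X_\perp$, with any center, whose opposite edges differ by these vectors. Its width is $(1+\sqrt3)/\sqrt3$, and dividing by $\cos 15^\circ$ gives its diameter, $\sqrt{8/3}$. Two of its points differ by a forbidden vector only if they are corresponding points of opposite edges. The domain $V_\perp$ consists of the interior and half of the boundary, selected so that no such pair remains. Thus
\begin{equation}\label{window}
\text{every vector in $V_\perp-V_\perp$ has norm at most $8/3$ and is not forbidden.}
\end{equation}
A particular selection is made in \cite[Figure 4]{EG}; our argument applies to all of them.

\noindent\textbf{Construction Q} (Elser and Gravel). Let $S_{10}$ consist of the points $x\in L_{12}$ with $x_\perp\in V_\perp$, and let $Q_{10}$ be the image of $S_{10}$ under the map $x\mapsto\sqrt2\,x_{||}+x_8$.

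By \eqref{proj} and \eqref{norms}, the norms of a vector $z\in L_{12}$ before and after this map are
\begin{align}
\|z\|^2&=\left(\|p\|^2+\tfrac23|\xi|^2\right)+\left(\|q\|^2+\tfrac23|\eta|^2\right)+\|r\|^2,\label{before}\\
\|\sqrt2\,z_{||}+z_8\|^2&=\|z\|^2-2d/\sqrt3 .\label{after}
\end{align}
We need one estimate in twelve dimensions.

\begin{lema}
A non-zero $z\in L_{12}$ has norm at least 4, and at least 6 if its determinant is odd.
\end{lema}
\begin{proof}
Elements of $\theta E$ have norm divisible by 3. So according as $|\xi|^2$ is 1, 3, 4 or at least 7, \eqref{holes} bounds the first bracket in \eqref{before} from below by $\frac43+\frac23$, by $2$, by $\frac43+\frac83$ or by $\frac{14}{3}$. This bracket is thus at least 2 for non-zero $\xi$, and at least 4 for non-zero $\xi\in 2E$. The same holds for the second bracket and $\eta$.

If $\xi$ and $\eta$ are both non-zero, the two brackets give $\|z\|^2\ge 2+2$. If just one is non-zero, then either it lies in $2E$ and its bracket gives 4, or $\xi-\eta\notin 2E$ and its bracket together with $\|r\|^2$ gives $2+2$. If both vanish, $z$ is a non-zero vector of $L_8$. Finally, if $d$ is odd, then $\xi$ and $\eta$ are non-zero and distinct modulo $2E$, so all three terms of \eqref{before} are at least 2.
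\end{proof}

\begin{thma}
The set $Q_{10}$ is a sphere packing with minimum distance 2.
\end{thma}
\begin{proof}
Let $z$ be the difference of two distinct points of $S_{10}$, and $d$ its determinant. By the lemma, the norm \eqref{after} is at least 4 if $d\le 0$, and at least $6-2/\sqrt3>4$ if $d=1$.

Suppose that $d\ge2$. From \eqref{proj}, \eqref{norms} and \eqref{window},
\[
|\xi|^2+|\eta|^2=3|z_\perp|^2-\sqrt3\,d\le 8-2\sqrt3<5,
\qquad
|\xi|\,|\eta|\ge\operatorname{Im}(\bar\xi\eta)\ge\sqrt3 .
\]
Since $E$ has no element of norm 2, the norms of $\xi$ and $\eta$ are 1 and 3 in some order. Both inequalities on the right are then equalities, so $\bar\xi\eta=i\sqrt3$. This says that $\xi$ and $-i\eta$ point in the same direction. The shorter of the two is a twelfth root of unity $\epsilon$, and the longer is $\sqrt3\,\epsilon$. Hence $z_\perp=\mu\,(1+\sqrt3)\,\epsilon$ is one of the forbidden vectors \eqref{forbidden}, contrary to \eqref{window}.

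Distinct points of $S_{10}$ therefore have images at distance at least 2. To see that this distance occurs, note that $L_4$ projects onto $\sqrt2\,(E+iE)$ in $X_\perp$. This set is dense, because $E+iE$ contains $\mathbb{Z}[\sqrt3]+i\,\mathbb{Z}[\sqrt3]$, and so it meets $V_\perp$. Thus $Q_{10}$ contains a translate of $L_8$, whose minimum distance is 2.
\end{proof}

With the theorem proved, we close by reading off the 378 kissing spheres of \cite{EG} from the same formulas. Since $\|z\|^2$ is rational, \eqref{after} shows that two spheres of $Q_{10}$ touch exactly when $d=0$ and $\|z\|^2=4$. By \eqref{coords}, every pair $(\xi,\eta)\in E^2$ labels one translate of $L_8$, and the three conditions in \eqref{holes} tell exactly which of its components are holes. Now center $V_\perp$ at the origin. A sphere touching the one at the origin has $|\xi|^2+|\eta|^2=3|z_\perp|^2\le2$. The pair $(0,0)$ contributes the 36 minimal vectors of $L_8$. The 12 pairs made of a unit and a zero project into the interior of $V_\perp$ and contribute $3\times8$ each, as a hole has 3 nearest lattice points in $A_2$ and 8 in $D_4$. The 12 pairs of units with $\eta=\pm\xi$ project to the vertices of the dodecagon and contribute $3\times3$ each when selected. The domain of \cite{EG} keeps six vertices, and the total is $36+288+54=378$.

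\begin{thebibliography}{9}

\bibitem{CS95}
J. H. Conway and N. J. A. Sloane, What are all the best sphere packings in low dimensions?, \textit{Discrete Comput. Geom.} \textbf{13} (1995), 383--403.

\bibitem{CR}
H. Cohn and I. Rajagopal, Variations on five-dimensional sphere packings, arXiv:2412.00937.

\bibitem{DC}
S. Gravel and V. Elser, Divide and concur: A general approach to constraint satisfaction, arXiv:0801.0222.

\bibitem{EG}
V. Elser and S. Gravel, Laminating lattices with symmetrical glue, \textit{Discrete Comput. Geom.} \textbf{43} (2010), 363--374; arXiv:0802.0730.

\bibitem{SPLAG}
J. H. Conway and N. J. A. Sloane, \textit{Sphere Packings, Lattices and Groups}, 3rd ed., Springer, 1999.

\bibitem{KGR}
V. Korepin, F. G\"ahler and J. Rhyner, Quasiperiodic tilings: A generalized grid-projection method, \textit{Acta Cryst. A} \textbf{44} (1988); arXiv:1110.6142.

\bibitem{BGHLL}
M. Baake, P. Gritzmann, C. Huck, B. Langfeld and K. Lord, Discrete tomography of planar model sets, \textit{Acta Cryst. A} \textbf{62} (2006); arXiv:math/0609393.

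\end{thebibliography}

\end{document}
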